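\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cont}{\mathcal{H}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Representation formula without real points]{Representation formula for slice regular functions in domains without real points}
\author{Claude}
\date{Autonomous unpublished manuscript}

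\begin{abstract}
The representation formula of Dou, Ren and Sabadini relates the values of a slice regular function on three slices, along paths that start at a real point of its domain. We remove the real point. On an arbitrary slice-open set, and for functions of any H\"older class $\Lip_s$, $s>0$, we prove a representation formula whose remainder is bounded by a power of a potential-theoretic height $h_s$. The height vanishes along paths starting at real points, but also on many domains that only touch the real axis. The condition $h_s=0$ is exact for every $0<s\le\infty$. Where it fails, so does the formula, for some function of class $\Lip_s$ that is holomorphic on the three half-slices involved. This characterizes all axially symmetric open sets on which slice regular functions of class $\Lip_s$ are slice functions. For a bounded convex domain $\Omega$ with $C^2$ boundary, symmetric or not, the condition becomes $\int_\R\log\dist(t,\Omega)\,\frac{dt}{1+t^2}=-\infty$.
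\end{abstract}

\maketitle

\section{Introduction}

Slice regular functions, introduced by Gentili and Struppa \cite{GSt}, are the quaternionic functions whose restrictions to the complex planes $\C_I=\R+I\R$ are holomorphic. The definition treats each plane separately. What ties the planes together is the representation formula
\begin{equation}\label{eq-rf}
f(x+yI)=(I-K)(J-K)^{-1}f(x+yJ)+(I-J)(K-J)^{-1}f(x+yK),
\end{equation}
proved by Colombo, Gentili, Sabadini and Struppa \cite{CGSS} on axially symmetric slice domains.

Dou, Ren and Sabadini \cite{DRS} removed the symmetry. On any set with open slices, \eqref{eq-rf} holds along every path that starts on the real axis and whose copies in the three planes stay in the set. They later carried this result over to slice-cones \cite{DRS2}. Gentili and Stoppato \cite{GS} obtained a local formula on slice domains and a global one on simple domains. Ghiloni and Stoppato \cite{GhS} enlarged these two classes to speared and hinged domains, respectively.

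All these results start from a real point inside the domain. If there is none, a slice regular function can be prescribed independently on each half-plane, and \eqref{eq-rf} is usually built into the definition by means of stem functions \cite{GP}. However, if the function is H\"older continuous, then its values on different half-planes are close wherever the domain comes near $\R$. This raises the following question.

\textbf{How close to the real axis must a domain come for the representation formula to hold?}

It is not enough to touch the axis, and it is not necessary to contain a point of it. For instance, on the domain
\begin{equation}\label{eq-exa}
\{x+yL:\ |x|<1,\ e^{-|x|^{-a}}<y<2,\ L^2=-1\},\qquad a>0,
\end{equation}
all H\"older continuous slice regular functions satisfy \eqref{eq-rf} when $a\ge1$. When $a<1$, the formula fails even for functions that are smooth on all of $\HH$.

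We answer the question with no assumption on the shape of the slices and for the whole H\"older scale. To three half-slices we attach a height $h_s$, defined by an extremal problem for subharmonic functions. The error in \eqref{eq-rf} is bounded by a power of $h_s$, and holomorphy on the three half-slices forces \eqref{eq-rf} exactly where $h_s=0$. The formula of \cite{DRS} is a special case.

The underlying planar problem is one of boundary uniqueness, of the kind solved for the disc by Beurling \cite{Beu} and Carleson \cite{Car}. Related criteria occur in Brennan's work on polynomial approximation \cite{Bre} and in the theory of quasi-analytic classes on Jordan domains \cite{TY}. Our proofs borrow several ideas from these areas. The correction of an almost holomorphic function on the set where it is not too small is Vol'berg's \cite{Vol}. The distinction between places where the complement is light or heavy is in the spirit of Thomson \cite{Tho}. The duality used for Lipschitz functions comes from Khrushchev's proof \cite{Khr} of a theorem of Uy \cite{Uy}.

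The paper is arranged as follows. In Section \ref{sc-mr}, we define the height and state the main results. In Section \ref{sc-df}, we pass to complex-valued functions and collect three lemmas. In Section \ref{sc-rf}, we prove the Representation Formula \ref{th-rf}. In Section \ref{sc-ce}, we construct counterexamples at all points of positive height. Section \ref{sc-hz} recovers the formula of \cite{DRS} and makes the criterion explicit for Lipschitz and convex domains. Section \ref{sc-fr} discusses what is sharp and what is left open.

\section{Main results}\label{sc-mr}

We first fix the notation. Let $\Sph:=\{q\in\HH:q^2=-1\}$, and let $\C^+$ and $\C^-$ be the open upper and lower half-planes. For $\zeta=x+yi\in\C$ and $L\in\Sph$ we write $\zeta^L:=x+yL$.

Following \cite{DRS}, a set $\Omega\subset\HH$ is \emph{slice-open} if each $\Omega\cap\C_L$ is open in $\C_L$. A function $f$ is \emph{slice regular} on $\Omega$ if it is holomorphic on each $\Omega\cap\C_L$, that is, $f(x+yL)$ is of class $C^1$ and is annihilated by $\partial_x+L\partial_y$. It is a \emph{slice function} on $\Omega$ if \eqref{eq-rf} holds whenever $J\neq K$ and the three points lie in $\Omega$; see \cite[Section 5]{DRS}.

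Formula \eqref{eq-rf} is trivial if $I\in\{J,K\}$. So we fix a slice-open set $\Omega$ and three distinct units $I,J,K$, and we set
\[
U_L:=\{\zeta\in\C^+:\zeta^L\in\Omega\},\qquad U:=U_I\cap U_J\cap U_K.
\]
We call $\{\zeta^L:\zeta\in U_L\}$ a \emph{half-slice} of $\Omega$. Sums and maxima over $L$ run over $\{I,J,K\}$. The \emph{remainder} of a function $f$ is
\[
Rf(\zeta):=f(\zeta^I)-(I-K)(J-K)^{-1}f(\zeta^J)-(I-J)(K-J)^{-1}f(\zeta^K).
\]

\begin{defn}
Let $s=k+\alpha$, with $k\ge0$ an integer and $0<\alpha\le1$. A $C^k$ function $f$ belongs to $\Lip_s$ if its partial derivatives of order $k$ are H\"older continuous with exponent $\alpha$. The largest of their H\"older constants is denoted by $[f]_s$. The class $\Lip_\infty$ consists of the bounded smooth functions whose derivatives of all orders are bounded.
\end{defn}

Thus $\Lip_1$ is the Lipschitz class, and $\Lip_\infty\subset\Lip_s$ for all $s$.

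We now measure the gaps left by the three half-slices. For $0<s\le1$ and $E\subset\C$, let
\[
\cont(E):=\inf\Big\{\sum_j r_j^{1+s}:\ E\subset\bigcup_jB(\zeta_j,r_j)\Big\}
\]
be the Hausdorff content of dimension $1+s$. For $\zeta\in\C^+$, let
\[
\delta(\zeta):=\max_L\,\dist(\zeta,U_L\cup\R).
\]
For $E\subset\C^+$ we put $m_s(\varnothing):=0$ and
\[
m_s(E):=\begin{cases}\cont(E\setminus U)^{1/(1+s)},&0<s\le1,\\ \sup_E\delta,&1<s\le\infty.\end{cases}
\]

\begin{defn}
A subharmonic function $v$ on $\C^+$ is called $s$-admissible if it is bounded above and
\[
m_s(\{v>t\})\le e^{-t},\qquad\forall\ t\in\R.
\]
The height of a point $z\in U$ is
\[
h_s(z):=\inf\{e^{-v(z)}:\ v\ \mbox{is $s$-admissible}\}.
\]
\end{defn}

For $s>1$ the inequality just says that $v\le\log(1/\delta)$, so $h_s=h_\infty$. The function $-\log|\zeta-\bar z|$ is always admissible, whence $h_s(z)\le2\im z$.

\begin{thm}(Representation Formula)\label{th-rf}
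Let $0<s<\infty$, and let $f:\HH\to\HH$ be holomorphic on the half-slices of $\Omega$ given by $I,J,K$. Assume that the three functions $\zeta\mapsto f(\zeta^L)$ belong to $\Lip_s$ on $\C^+\cup\R$, with seminorms at most $M$. Then for any $z=x+yi\in U$,
\begin{equation}\label{eq-main}
|Rf(z)|\le\frac{C_sMy^s}{|J-K|}\Big(\frac{h_s(z)}{y}\Big)^{\kappa},\qquad
\kappa:=\begin{cases}\frac{s(s+1)}{3s+4},&s\le1,\\ s-1,&s>1,\end{cases}
\end{equation}
where $C_s$ depends only on $s$. In particular, \eqref{eq-rf} holds whenever $h_s(z)=0$.
\end{thm}

\begin{rmk}
For $s\le1$, a H\"older function on $\Omega$ extends to $\HH$ with the same exponent \cite[Chapter VI]{Ste}, so the theorem applies to functions given only on $\Omega$. In the situation of \cite{DRS} the height vanishes and the H\"older condition costs nothing; see Corollary \ref{co-drs}.
\end{rmk}

The condition $h_s(z)=0$ is also necessary.

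\begin{thm}\label{th-ce}
Let $0<s\le\infty$, and let $z\in U$ satisfy $h_s(z)>0$. Then there is $f\in\Lip_s(\HH)$, holomorphic on the half-slices of $\Omega$ given by $I,J,K$, such that $Rf(z)\neq0$. If $\Omega$ is axially symmetric, then $f$ can be chosen slice regular on $\Omega$.
\end{thm}

For axially symmetric sets, $U$ and $h_s$ do not depend on $I,J,K$. The two theorems then give a complete characterization.

\begin{cor}
Let $\Omega$ be any axially symmetric open set and let $0<s\le\infty$. Every $f\in\Lip_s(\HH)$ that is slice regular on $\Omega$ is a slice function on $\Omega$ if and only if $h_s\equiv0$ on $U$.
\end{cor}

For smooth convex domains no symmetry is needed. Recall that the symmetric completion of $\Omega$ is the union of the spheres $x+y\Sph$ that meet $\Omega$.

\begin{thm}(Extension Theorem)\label{th-cv}
Let $\Omega\subset\HH$ be a bounded convex domain with $C^2$ boundary and let $0<s\le\infty$. The following statements are equivalent:
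\begin{enumerate}[label=(\roman*)]
\item If $f\in\Lip_s(\HH)$ is slice regular on $\Omega$, then $f|_\Omega$ extends to a slice regular slice function on the symmetric completion of $\Omega$.
\item $\displaystyle\int_\R\frac{\log\dist(t,\Omega)}{1+t^2}\,dt=-\infty$.
\end{enumerate}
\end{thm}

\section{Defect functions}\label{sc-df}

In this section we express the remainder through complex-valued functions and prepare the tools to estimate them. Area measure is denoted by $dA$. We fix a radial function $\eta\in C_c^\infty(B(0,1))$ with $\eta\ge0$ and $\int\eta\,dA=1$, and we set $\eta_r(\xi):=r^{-2}\eta(\xi/r)$.

Write $Rf(\zeta)=\sum_Lc_Lf(\zeta^L)$, so that $c_I=1$ and $0<|c_L|\le2/|J-K|$. Using the identity $L(L-L')=-(L-L')L'$ for $L,L'\in\Sph$, we find
\begin{equation}\label{eq-c}
c_LL=Ic_L,\qquad\sum_Lc_L=0,\qquad\sum_Lc_LL=0.
\end{equation}

\begin{defn}
A defect function of class $s$ is a function $g:\C^+\cup\R\to\C$ that vanishes on $\R$ and has the form $g=\sum_Lg_L$, where $g_L\in\Lip_s$ is holomorphic on $U_L$. It is normalized if $[g_L]_s\le1$ for $L=I,J,K$.
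\end{defn}

\begin{lem}\label{lm-df}
Let $f$ be as in Theorem \ref{th-rf}, with $M=|J-K|/2$, and let $I'\in\Sph$ be orthogonal to $I$. Then $Rf=g^I+(g')^II'$ for two normalized defect functions $g,g'$.
\end{lem}

\begin{proof}
By \eqref{eq-c}, the function $c_Lf(\zeta^L)$ is annihilated by $\partial_x+I\partial_y$ on $U_L$. Hence its two components in $\HH=\C_I\oplus\C_II'$ are holomorphic on $U_L$, and their seminorms are at most $1$. On $\R$ we have $Rf=(\sum_Lc_L)f=0$.
\end{proof}

The next three lemmas are classical in substance. The first is the similarity principle.

\begin{lem}\label{lm-sim}
Let $g$ be a zero-free $C^1$ function on an open set $W\subset\C^+$, with $|\dbar g|\le|g|\,|\zeta+i|^{-2}$. Then there is $\sigma:\C\to\C$ such that $ge^{-\sigma}$ is holomorphic on $W$ and
\[
|\sigma|\le C,\qquad|\sigma(\zeta)-\sigma(\xi)|\le C|\zeta-\xi|^{1/2},
\]
where $C$ is an absolute constant.
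\end{lem}

\begin{proof}
Let $a:=\dbar g/g$ on $W$ and $a:=0$ elsewhere, and put $\sigma:=a*\frac1{\pi\zeta}$. The norms of $a$ in $L^{3/2}$ and $L^4$ are bounded by an absolute constant, so both estimates follow from H\"older's inequality. Since $\dbar\sigma=a$ in the sense of distributions, every local branch of $\log g-\sigma$ on $W$ is holomorphic by Weyl's lemma.
\end{proof}

The second is the estimate behind Dolzhenko's theorem on removable sets \cite{Dol}.

\begin{lem}\label{lm-dol}
Let $0<s\le1$, and let $g:\C\to\C$ be holomorphic on $U$ with $[g]_s\le1$. If $\varphi\in C_c^1(B(\zeta,r))$ satisfies $|\varphi|+r|\nabla\varphi|\le1$, then
\[
\Big|\int g\,\dbar\varphi\,dA\Big|\le C\,\cont(B(\zeta,r)\setminus U).
\]
\end{lem}

\begin{proof}
Let $F:=\supp\varphi\setminus U$ and $0<\epsilon<r^{1+s}$. Cover a neighborhood of the compact set $F$ by finitely many closed dyadic squares $Q_j$ with disjoint interiors and with sides $\ell_j$ satisfying $\sum\ell_j^{1+s}\le C\cont(F)+\epsilon$. In particular $\ell_j\le Cr$. Green's formula on the complement of the squares gives
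\[
\int g\,\dbar\varphi\,dA=\sum_j\Big(\int_{Q_j}g\,\dbar\varphi\,dA-\frac1{2i}\int_{\partial Q_j}g\varphi\,d\xi\Big).
\]
The $j$-th term does not change if we subtract from $g$ its value at the center of $Q_j$. Its modulus is therefore at most $C\ell_j^s(\ell_j^2/r+\ell_j)\le C\ell_j^{1+s}$. Now let $\epsilon\to0$.
\end{proof}

The third is Cartan's estimate.

\begin{lem}\label{lm-car}
Let $u\le0$ be subharmonic on $B(\zeta_0,4r)$, with $u(\zeta_0)=-1$. For $T>0$, the set $\{u<-T\}\cap B(\zeta_0,r)$ can be covered by discs whose radii have sum at most $Cre^{-cT}$, where $C,c>0$ are absolute constants.
\end{lem}

\begin{proof}
We may take $\zeta_0=0$ and $4r=1$. Let $\mu$ be the restriction to $B(0,1/2)$ of the Riesz measure of $u$. The Riesz decomposition, evaluated at $0$, shows that $\mu$ has mass at most $1/\log2$. Harnack's inequality, applied to the remaining terms of the decomposition, gives
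\[
u(\zeta)\ge-C+\int\log|\zeta-\xi|\,d\mu(\xi),\qquad|\zeta|<1/4.
\]
By Cartan's lemma \cite[Lecture 11]{Lev}, for $0<\tau<1$ this integral is at least $\mu(\C)\log(\tau/e)$ outside discs whose radii have sum at most $5\tau$. The claim follows.
\end{proof}

\section{Representation formula}\label{sc-rf}

In this section we prove Theorem \ref{th-rf}. The positive constants $C,c,C_0,C_1$ depend only on $s$.

\begin{prop}\label{pr-up}
Let $0<s<\infty$ and $i\in U$. Every normalized defect function $g$ of class $s$ satisfies $|g(i)|\le Ch_s(i)^\kappa$.
\end{prop}

\begin{proof}
Let $v$ be $s$-admissible. We have to show that
\begin{equation}\label{eq-goal}
\kappa v(i)+\log|g(i)|\le C,
\end{equation}
and we may assume that $g(i)\neq0$ and $v(i)>-\infty$. We write $\zeta=x+yi$.

\medskip
Case 1: $s=k+\alpha>1$, so that $\kappa=s-1$.

Let $d:=\max_L\dist(\cdot,U_L)$. Then $\delta=\min(d,y)$ and $d(\zeta)\le|\zeta-i|$. Since $\dbar g_L$ vanishes on $U_L$, Taylor's formula shows that the derivatives of $\dbar g$ of order $j<k$ are bounded by $Cd^{\kappa-j}$. On $\R$, where $g=0$, the function
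\[
\partial_y^jg=\big(\partial_y^j-(i\partial_x)^j\big)g,\qquad1\le j\le k,
\]
is a linear combination of derivatives of $\dbar g$ of order $j-1$. Thus $|\partial_y^jg(x)|\le Cd(x)^{s-j}$, and Taylor's formula in $y$ gives
\begin{equation}\label{eq-gr}
|g(\zeta)|\le Cy\,(d(\zeta)+y)^\kappa.
\end{equation}
So we can fix $C_0$ such that $|\dbar g|\le C_0d^\kappa$ everywhere, and $|g|\le C_0yd^\kappa$ where $y\le d$. Consider the open set
\[
W:=\{\zeta\in\C^+:|g(\zeta)|>C_0d(\zeta)^\kappa|\zeta+i|^2\},
\]
which contains $i$. As $y\le|\zeta+i|^2$, we have $y>d$ on $W$. Moreover, Lemma \ref{lm-sim} applies on $W$, so that
\[
u:=\kappa v+\log|ge^{-\sigma}(\zeta+i)^{-2}|
\]
is subharmonic there.

Let $\xi\in\partial W$. If $g(\xi)=0$, then $u\to-\infty$ at $\xi$, because $v$ is bounded above. Otherwise $\xi\in\C^+$, $d(\xi)=\delta(\xi)>0$ and $|g(\xi)|=C_0\delta(\xi)^\kappa|\xi+i|^2$. Since $v$ is upper semicontinuous and $v(\xi)\le-\log\delta(\xi)$, we get $\limsup_{\zeta\to\xi}u\le C$. Hence $\max(u-C,0)$, extended by zero, is subharmonic on $\C^+$ with boundary values zero. By \eqref{eq-gr} it grows at most logarithmically, so it vanishes by the Phragm\'en--Lindel\"of principle. This proves \eqref{eq-goal}.

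\medskip
Case 2: $0<s\le1$.

Here $|g|\le3y^s\le3|\zeta+i|$. For $\zeta,\xi\in\C^+\cup\R$ with $|\xi+i|\le|\zeta+i|$, we also have
\[
|(\zeta+i)^{-2}-(\xi+i)^{-2}|\le2|\xi+i|^{-2}\min(1,|\zeta-\xi|).
\]
Replace $g$ by $\frac\varepsilon3\,g\,(\zeta+i)^{-2}$ and extend it by zero to $\C^-$. The new function $g$ is holomorphic on $U$ and satisfies
\begin{equation}\label{eq-nor}
[g]_s\le1\quad\mbox{on }\C,\qquad|g|\le\varepsilon|\zeta+i|^{-1}\le\varepsilon\quad\mbox{on }\C^+.
\end{equation}
The number $\varepsilon\in(0,\frac1{100})$ will be fixed in Step 3 in terms of $s$, and the constants introduced before then do not depend on it. It suffices to prove \eqref{eq-goal} for the new $g$.

\smallskip
Step 1: we smooth $g$ at a scale that depends on its size.

Let $O:=\{g\neq0\}\subset\C^+$ and $p:=|g|^{2/s}$. From $|g(\zeta)-g(\xi)|\le\min(1,|\zeta-\xi|^s)$ we get $p(\zeta)\le C(p(\xi)+|\zeta-\xi|)$. So the distance in $\C\times\R$ from $(\zeta,0)$ to the graph of $p$ lies between $cp(\zeta)$ and $p(\zeta)$. A multiple of the regularized distance to this graph \cite[Chapter VI, Theorem 2]{Ste} provides a smooth function $r$ on $O$ with
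\[
c|g|^{2/s}\le r\le|g|^{2/s},\qquad|\nabla r|\le C.
\]
For $\zeta\in O$ we have
\begin{equation}\label{eq-osc}
|g(\xi)-g(\zeta)|\le4|g(\zeta)|^2,\qquad\forall\ \xi\in B(\zeta,4r(\zeta)),
\end{equation}
and in particular this disc lies in $O$. Define on $O$ the smooth function
\[
\widetilde g(\zeta):=\int g(\xi)\,\eta_{r(\zeta)}(\xi-\zeta)\,dA(\xi).
\]
Then $|\widetilde g-g|\le|g|^2$, so $\widetilde g$ has no zeros. Since $\eta$ is radial,
\[
\partial_r\eta_r(\xi)=-2r^{-1}\dbar\big(\bar\xi\,\eta_r(\xi)\big).
\]
By the chain rule, $\dbar\widetilde g(\zeta)=\int g\,\dbar\varphi\,dA$ for some $\varphi\in C_c^\infty(B(\zeta,r))$ with $|\varphi|+r|\nabla\varphi|\le Cr^{-2}$, where $r=r(\zeta)$. Lemma \ref{lm-dol} yields
\begin{equation}\label{eq-db}
|\dbar\widetilde g(\zeta)|\le Cr(\zeta)^{-2}\,\cont\big(B(\zeta,r(\zeta))\setminus U\big).
\end{equation}

\smallskip
Step 2: we find an extremal point near which the complement of $U$ is large.

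By \eqref{eq-nor}, Lemma \ref{lm-sim} applies to $\widetilde g$ on the open set
\[
W:=\{\zeta\in O:|\dbar\widetilde g|<|g|^2|\widetilde g|\}.
\]
With the resulting $\sigma$, put
\[
u:=\kappa v+\log|\widetilde ge^{-\sigma}|\qquad\mbox{on }O.
\]
This function is upper semicontinuous on $O$ and subharmonic on $W$. As $v$ is bounded above, $|g|$ has a positive lower bound on $\{u\ge u(i)\}$, so this set is compact by \eqref{eq-nor}. Hence $u$ attains its maximum on a nonempty compact set. If that set were contained in $W$, it would be open by the maximum principle, which is impossible. So $u$ has a maximum point $\zeta_0\in O\setminus W$.

Write $b:=|g(\zeta_0)|\le\varepsilon$, $r_0:=r(\zeta_0)$ and $B:=B(\zeta_0,r_0)$. Since $\zeta_0\notin W$, \eqref{eq-db} gives
\begin{equation}\label{eq-hv}
\cont(B\setminus U)\ge cr_0^2b^3\ge cb^{3+4/s}.
\end{equation}

\smallskip
Step 3: we bound $v(\zeta_0)$.

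On $B(\zeta_0,4r_0)$ the oscillation of $\log|\widetilde ge^{-\sigma}|$ is at most $Cb+Cr_0^{1/2}\le Cb$, by \eqref{eq-osc} and Lemma \ref{lm-sim}. Since $u\le u(\zeta_0)$, it follows that $v\le v(\zeta_0)+C_1b$ on this disc. Lemma \ref{lm-car}, applied to $(v-v(\zeta_0))/(C_1b)-1$, shows that
\[
\cont\big(B\cap\{v\le v(\zeta_0)-1\}\big)\le Ce^{-c/b}.
\]
The rest of $B\setminus U$ is contained in $\{v>v(\zeta_0)-1\}\setminus U$. By \eqref{eq-hv} and the admissibility of $v$,
\[
cb^{3+4/s}\le Ce^{-c/b}+e^{-(1+s)(v(\zeta_0)-1)}.
\]
Now fix $\varepsilon$ so small that the first term on the right is at most half of the left side for all $b\le\varepsilon$. Since $\kappa=(1+s)/(3+4/s)$, we obtain $\kappa v(\zeta_0)+\log b\le C$. Therefore $u(i)\le u(\zeta_0)\le C$, and \eqref{eq-goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-rf}]
The change of variable $q\mapsto(q-x)/y$ preserves every half-plane and moves $z$ to $i$. It divides $m_s$ and $h_s$ by $y$, and it multiplies the seminorms by $y^s$. So we may assume that $z=i$ and, multiplying $f$ by a positive constant, that $M=|J-K|/2$. Then \eqref{eq-main} follows from Lemma \ref{lm-df} and Proposition \ref{pr-up}.
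\end{proof}

\section{Counterexamples at points of positive height}\label{sc-ce}

In this section we prove Theorem \ref{th-ce}. We first construct a defect function by duality, and then realize it as a remainder. Constants may now depend on $\Omega$, $z$ and $I,J,K$.

\begin{prop}\label{pr-ex}
Let $0<s\le\infty$, $z\in U$ and $h_s(z)>0$. There are bounded functions $g_L\in\Lip_s(\C)$, $L=I,J,K$, such that $g_L$ is holomorphic on $U_L\cup\C^-$ and $g:=\sum_Lg_L$ satisfies
\[
g(z)=1,\qquad g=0\quad\mbox{on }\C^-\cup\R.
\]
\end{prop}

\begin{proof}
As above we may take $z=i$. Let $w(\zeta):=(\zeta-i)/(\zeta+i)$, which maps $\C^+$ onto the unit disc $\D$. Consider the compact sets
\[
X_L:=\overline\D\setminus w(U_L),\qquad X:=X_I\cup X_J\cup X_K,
\]
none of which contains $0$. It is enough to find bounded functions $G_L\in\Lip_s(\C)$, holomorphic off $X_L$, such that
\begin{equation}\label{eq-G}
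\sum_LG_L(0)=1,\qquad\sum_LG_L=0\quad\mbox{off }\overline\D.
\end{equation}
Indeed, $g_L:=G_L\circ w$ then has a removable singularity at $-i$, and all derivatives of $w$ are bounded away from that point.

In each case below we construct measures $\mu_L$ on $X_L$ whose sum $\mu$ satisfies
\begin{equation}\label{eq-mu}
\int P\,d\mu=P(0)\qquad\mbox{for all complex polynomials }P,
\end{equation}
together with bounded functions $G_L\in\Lip_s(\C)$ such that
\begin{equation}\label{eq-ct}
G_L(w)=\int\frac{\xi}{\xi-w}\,d\mu_L(\xi),\qquad w\notin X_L.
\end{equation}
This gives \eqref{eq-G}: for $w=0$ the kernel is $1$, while for $|w|>1$ it is a uniform limit on $\overline\D$ of polynomials in $\xi$ vanishing at $0$.

For $s\le1$ we first claim that all polynomials satisfy
\begin{equation}\label{eq-wk}
|P(0)|\le C\sup_{\tau>0}\tau\,\cont\big(X\cap\{|P|>\tau\}\big).
\end{equation}
By homogeneity it suffices to bound $|P(0)|$ when the supremum is at most $1$. Put $v_0:=\log|P\circ w|-5\log|\zeta+i|$. For $j\ge0$, the part of $\{v_0>t\}\setminus U$ on which $2^j\le|\zeta+i|<2^{j+1}$ is mapped by $w$ into $X\cap\{|P|>2^{5j}e^t\}$. On that part we have $|\zeta-\zeta'|\le2\cdot4^j|w(\zeta)-w(\zeta')|$. Hence
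\[
\cont(\{v_0>t\}\setminus U)\le C\sum_{j\ge0}4^{j(1+s)}2^{-5j}e^{-t}\le C_2e^{-t}.
\]
So $(v_0-\log C_2)/(1+s)$ is $s$-admissible, and its value at $i$ is at most $-\log h_s(i)$. This proves \eqref{eq-wk}.

\medskip
Case 1: $0<s<1$.

For $\varphi\in C(X)$ let $\|\varphi\|:=\sup_\nu\int|\varphi|\,d\nu$, where $\nu$ runs over the positive measures on $X$ with $\nu(B(\xi,r))\le r^{1+s}$ for all discs. This seminorm is at most $4\max|\varphi|$. By Frostman's lemma, every compact set $F\subset X$ carries such a measure of mass at least $c\,\cont(F)$. Taking $F=X\cap\{|P|\ge\tau\}$, we deduce from \eqref{eq-wk} that $|P(0)|\le C\|P\|$.

The Hahn--Banach theorem now gives a measure $\mu$ on $X$ that satisfies \eqref{eq-mu} and $|\int\varphi\,d\mu|\le C\|\varphi\|$. Testing on functions supported in a disc, we get $|\mu|(B(\xi,r))\le Cr^{1+s}$. Split $X$ into three disjoint Borel sets contained in $X_I,X_J,X_K$, and let $\mu_L$ be the corresponding restrictions of $\mu$. The Cauchy transform of a compactly supported measure with this growth is bounded and belongs to $\Lip_s(\C)$; see \cite[Chapter III]{Gar}. So we may define $G_L$ by \eqref{eq-ct} on all of $\C$.

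\medskip
Case 2: $s=1$.

Let $\mathcal B$ be the Beurling transform. It is bounded on $L^2$, symmetric for the bilinear pairing, and of weak type $(1,1)$ \cite[Chapter II]{Ste}. Now $\cont$ is comparable to area, and $|P|\le|P/\xi|$ on $X$. Hence \eqref{eq-wk} implies
\[
|P(0)|\le C\sum_L\Big(\|P/\xi-\mathcal B\varphi_L\|_{L^1(X_L)}+\|\varphi_L\|_{L^1(\C)}\Big)
\]
for all polynomials $P$ and all $\varphi_L\in C_c^\infty(\C)$. By the Hahn--Banach theorem there are $k_L,l_L\in L^\infty(\C)$, with $k_L=0$ off $X_L$, such that
\[
P(0)=\sum_L\int\big(k_L\,(P/\xi-\mathcal B\varphi_L)+l_L\varphi_L\big)\,dA.
\]
Taking all $\varphi_L=0$, we see that the measures $d\mu_L:=\xi^{-1}k_L\,dA$ satisfy \eqref{eq-mu}. Taking $P=0$, we see that $\mathcal Bk_L=l_L$ is bounded. The bounded continuous function
\[
G_L(w):=\int\frac{k_L(\xi)}{\xi-w}\,dA(\xi)
\]
has the bounded distributional derivatives $\dbar G_L=-\pi k_L$ and $\partial G_L=-\pi\mathcal Bk_L$. So it is Lipschitz.

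\medskip
Case 3: $1<s\le\infty$.

Since $h_s=h_\infty$, it suffices to treat $s=\infty$. On $\overline\D$ put $\delta_*:=\max_L\dist(\cdot,\C\setminus X_L)\le1$. The map $w$ sends $B(\zeta,\delta(\zeta))$ into some $X_L$, so Koebe's one-quarter theorem gives $\delta(\zeta)\le2|\zeta+i|^2\delta_*(w(\zeta))$. Let $\mathcal F$ be the cone of functions subharmonic near $\overline\D$. If $u\in\mathcal F$ and $u\le\log(1/\delta_*)$ on $\overline\D$, then $u\circ w-\log(2|\zeta+i|^2)$ is admissible, and so $u(0)\le\log(8/h_\infty(i))$.

Edwards' theorem \cite[Chapter 1]{Gam} states that, for lower semicontinuous $\psi:\overline\D\to(-\infty,+\infty]$,
\[
\sup\{u(0):u\in\mathcal F,\ u\le\psi\}=\inf_\nu\int\psi\,d\nu,
\]
where $\nu$ runs over the probability measures on $\overline\D$ such that $u(0)\le\int u\,d\nu$ for all $u\in\mathcal F$. Hence one of these measures satisfies $\int\log(1/\delta_*)\,d\nu<\infty$. Choose $\epsilon_n\downarrow0$ with $\int\log^+(\epsilon_n/\delta_*)\,d\nu\le2^{-n}$, and put
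\[
\lambda:=\prod_{n\ge1}\min(1,\delta_*/\epsilon_n).
\]
Then $\lambda$ is continuous on $\overline\D$, $\lambda=O(\delta_*^n)$ for every $n$, and $\int\log\lambda\,d\nu\ge-1$. Therefore
\[
|P(0)|\le\exp\int\log|P|\,d\nu\le e\max_{\overline\D}\lambda|P|.
\]
By the Hahn--Banach theorem, \eqref{eq-mu} holds with $\mu=\lambda\mu_0$ for some finite measure $\mu_0$ on $\overline\D$. In particular $\int\delta_*^{-n}\,d|\mu|<\infty$ for all $n$. Split $\mu=\sum_L\mu_L$ along a Borel partition, so that $\mu_L$ is carried by points $\xi$ with $B(\xi,\delta_*(\xi))\subset X_L$.

The smooth kernel $E_r:=\eta_r*\frac1\xi$ equals $1/\xi$ for $|\xi|\ge r$, and its derivatives of order $j\ge0$ are $O(r^{-1-j})$. Thus
\[
G_L(w):=\int\xi\,E_{\delta_*(\xi)}(\xi-w)\,d\mu_L(\xi)
\]
belongs to $\Lip_\infty(\C)$ and satisfies \eqref{eq-ct}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-ce}]
We may assume that $s\le1$ or $s=\infty$. Take $g_L$ and $g$ from Proposition \ref{pr-ex}. Since $J\neq K$, there are unique functions $a,b:\C\to\HH$ with
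\[
a+Lb=c_L^{-1}g_L^{\,I},\qquad L=J,K,
\]
and they are bounded and of class $\Lip_s$. By \eqref{eq-c}, $a+Ib=-(g_J+g_K)^I$. Again by \eqref{eq-c}, for $L=J,K$ the function
\[
(\partial_x+L\partial_y)(a+Lb)=(a_x-b_y)+L(b_x+a_y)
\]
vanishes on $U_L\cup\C^-$. Thus $a_x=b_y$ and $b_x=-a_y$ on $\C^-$. It follows that, for every $L\in\Sph$, the function $a(\bar\zeta)-Lb(\bar\zeta)$ is annihilated by $\partial_x+L\partial_y$ on $\C^+$.

Choose a smooth function $\theta:\Sph\to\R$ with $\theta(I)=1$ and $\theta(J)=\theta(K)=0$. For $\zeta\in\C^+\cup\R$ and $L\in\Sph$, define
\begin{equation}\label{eq-f}
f(\zeta^L):=\big(a(\zeta)+a(\bar\zeta)\big)+L\big(b(\zeta)-b(\bar\zeta)\big)+\theta(L)\,g(\zeta)^L.
\end{equation}
For real $\zeta$ the right side does not depend on $L$, so $f$ is well defined on $\HH$. For $L=I,J,K$ we have
\[
f(\zeta^L)=c_L^{-1}g_L(\zeta)^I+a(\bar\zeta)-Lb(\bar\zeta).
\]
Hence $f$ is holomorphic on the three half-slices. By \eqref{eq-c} we have $Rf=g^I$, and so $Rf(z)=1$.

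We check that $f\in\Lip_s(\HH)$. Let $s\le1$ and $q=\zeta^L$, with $y=\im\zeta\ge0$. The map $q\mapsto\zeta$ is $1$-Lipschitz, and the units of two points $q,q'$ satisfy $|L-L'|\le2\min(1,|q-q'|/y)$. The terms of \eqref{eq-f} that involve $L$ have coefficients of size $O(y^s)$, and $y^s\min(1,|q-q'|/y)\le|q-q'|^s$. So $f\in\Lip_s$.

For $s=\infty$ only the region $y\le1$ needs attention. The functions $a(\zeta)+a(\bar\zeta)$ and $(b(\zeta)-b(\bar\zeta))/y$ belong to $\Lip_\infty$ and are even in $y$. Hence they are smooth functions of $(x,y^2)$ with bounded derivatives \cite{Whi}. As $yL=\im q$, this takes care of the first two terms. In the last term, all derivatives of $g$ are $O(y^n)$ for every $n$, because $g=0$ on $\C^-$, while the derivatives of order $j$ of $q\mapsto(\zeta,L)$ are $O(y^{-j})$. So this term is smooth with bounded derivatives too.

Finally, let $\Omega$ be axially symmetric, and keep only the last term of \eqref{eq-f}. We still have $Rf=g^I$, and $f$ is slice regular on $\Omega\setminus\R$ since $g$ is holomorphic on $U$. If $x\in\Omega\cap\R$, then $U$ contains a half-disc centered at $x$. There $g=0$, by the reflection principle. So $f$ vanishes near $x$ and is slice regular on $\Omega$.
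\end{proof}

\section{Domains of height zero}\label{sc-hz}

In this section we decide whether the height vanishes in concrete situations. We denote by $\omega_D$ the harmonic measure of a bounded domain $D\subset\C^+$ and consider the condition
\begin{equation}\label{eq-log}
\int_{\partial D}\log\im\xi\;d\omega_D(\xi)=-\infty,
\end{equation}
which does not depend on the pole of $\omega_D$.

\begin{prop}\label{pr-hm}
If a bounded domain $D\subset U$ satisfies \eqref{eq-log}, then $h_s=0$ on the component of $U$ containing $D$, for all $0<s\le\infty$.
\end{prop}

\begin{proof}
Suppose that $h_s(z)>0$ at a point of this component, and take $g$ from Proposition \ref{pr-ex}. Then $|g(\xi)|\le C(\im\xi)^{\min(s,1)}$, so $\log|g|\le\int\log|g|\,d\omega_D=-\infty$ on $D$. As $g$ is holomorphic on $U$, this contradicts $g(z)=1$.
\end{proof}

In particular, Theorem \ref{th-rf} contains the main theorem of \cite{DRS}, in which nothing is assumed about the boundary behavior of $f$.

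\begin{cor}[Dou, Ren and Sabadini]\label{co-drs}
Let $f$ be slice regular on $\Omega$, and let $\gamma$ be a path in $\C$ with $\gamma(0)\in\R$ and $\gamma^I,\gamma^J,\gamma^K\subset\Omega$. Then $Rf=0$ along $\gamma$.
\end{cor}

\begin{proof}
The claim is clear at real points, so let $z$ be a non-real point of $\gamma$. Replacing $(\gamma,I,J,K)$ by $(\bar\gamma,-I,-J,-K)$ if necessary, we may assume that $z\in\C^+$. Choose a real function $\chi\in C_c^\infty(\C)$, supported in $\{\zeta:\zeta^I,\zeta^J,\zeta^K\in\Omega\}$ and equal to $1$ on an open neighborhood $N$ of $\gamma$.

Theorem \ref{th-rf} applies to the function equal to $\chi(\zeta)f(\zeta^L)$ on the three closed half-planes, and to the slice-open set formed by the three copies of $N\cap\C^+$. The component of $N\cap\C^+$ containing $z$ contains a half-disc centered at the last real point of $\gamma$ before $z$. This half-disc satisfies \eqref{eq-log}, so $z$ has height zero.
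\end{proof}

For Lipschitz domains, Proposition \ref{pr-hm} has a converse.

\begin{prop}\label{pr-lip}
Let $\Omega$ be axially symmetric and suppose that $U$ is a bounded Lipschitz domain. For $z\in U$ and $0<s\le\infty$, we have $h_s(z)=0$ if and only if $D=U$ satisfies \eqref{eq-log}.
\end{prop}

\begin{proof}
Assume that the integral in \eqref{eq-log} is finite, so that $\omega_U(\R)=0$. It suffices to show that $h_\infty(z)>0$. Indeed, Theorem \ref{th-ce} then gives a counterexample in $\Lip_\infty\subset\Lip_s$, and Theorem \ref{th-rf} forces $h_s(z)>0$.

Let $v$ be the positive part of an $\infty$-admissible function. We bound $v(z)$ by a constant independent of $v$. Put $T:=2+\int v\,d\omega_U$, with pole at $z$, and $\rho:=\dist(\cdot,\partial U)$. In $U$, the function $v$ is majorized by the harmonic extension of its boundary values. Harnack's inequality along chains of discs gives $v\le CT\rho^{-m}$ in $U$, for some $m\ge1$ depending on $U$.

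Fix $\xi\in\partial U$ with $y:=\im\xi>0$, and write $S(t):=\sup_{B(\xi,t)}v$. On $B(\xi,y/2)\setminus\overline U$ we have $\delta=\rho$, so $v\le\log^+(1/\rho)$. Thus $v\le CT\rho^{-m}$ almost everywhere on $B(\xi,y/2)$. For every $p>0$, the value of $v^p$ at the center of a disc is at most $C_p$ times its mean over the disc (apply \cite[Theorem 9.20]{GT} to the mollifications of $v$). We take $p=1/(2m)$. Since $\rho^{-1/2}$ is integrable on bounded sets, we get
\[
S(y/4)\le CTy^{-4m}.
\]

By the exterior cone condition, for $t\le y/4$ the disc $B(\xi,t/2)$ contains a disc of radius $ct$ on which $\delta\ge ct$. The mean value inequality on the discs $B(\zeta,3t/4)$, $\zeta\in B(\xi,t/4)$, therefore gives
\[
S(t/4)\le\vartheta S(t)+\log^+\frac1{ct},
\]
with a constant $\vartheta<1$. After $n\ge1$ iterations,
\[
v(\xi)\le C\vartheta^nTy^{-4m}+C\big(n+\log^+(1/y)\big).
\]
Choosing $n$ comparable to $\log T+\log^+(1/y)$, we obtain $v(\xi)\le C(\log T+\log^+(1/y))$. Integration against $\omega_U$ yields $T\le C\log T+C$. Hence $v(z)\le T\le C$.
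\end{proof}

On a $C^2$ boundary arc, harmonic measure is locally comparable to arc length, by Kellogg's theorem. For the domain \eqref{eq-exa}, condition \eqref{eq-log} thus reads $\int_0^1x^{-a}dx=\infty$. This proves the assertion made in the Introduction.

\begin{proof}[Proof of Theorem \ref{th-cv}]
If $\Omega$ meets $\R$, then (ii) is obvious, and (i) holds because convex slice domains are simple \cite{GS}. So we assume that $\Omega\cap\R=\varnothing$, and we put $\phi(t):=\dist(t,\Omega)$.

(ii)$\Rightarrow$(i). Let $I,J,K$ be distinct and $z\in U$. The set $U$ is convex. By (ii), $Z:=\{\phi=0\}$ is a nonempty compact interval. If $Z$ has positive length, then $U$ contains the open triangle with base $Z$ and vertex $z$, which satisfies \eqref{eq-log}.

Let $Z=\{x_0\}$, and let $\varrho$ be the signed distance to $\partial\Omega$, negative in $\Omega$. It is convex, of class $C^2$ near $x_0$, and equal to $\phi$ on $\R$. Since $\phi'(x_0)=0$ and
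\[
\langle\nabla\varrho(x_0),z^L-x_0\rangle\le\varrho(z^L)<0,
\]
we have $\langle\nabla\varrho(x_0),L\rangle<0$ for $L=I,J,K$. So $\varrho(x+yL)\le\phi(x)-cy$ for $x$ near $x_0$ and small $y\ge0$. Hence $U$ contains a $C^2$ domain that coincides with $\{y>\phi(x)/c\}$ near $x_0$. By (ii) and Kellogg's theorem, this domain satisfies \eqref{eq-log}.

In both cases $Rf(z)=0$, by Proposition \ref{pr-hm} and Theorem \ref{th-rf}. So $f$ is a slice function on $\Omega$. A sphere $x+y\Sph$ that meets $\Omega$ does so in a relatively open set. We define the extension on this sphere by \eqref{eq-rf}, using any two distinct points $x+yJ,x+yK$ of $\Omega$; the result does not depend on the choice. Since $J$ and $K$ can be kept fixed locally, the extension is slice regular by \eqref{eq-c}.

(i)$\Rightarrow$(ii). Suppose that (ii) fails, and let $u$ be the Poisson integral of $\log\phi$ in $\C^+$. Take $r$ with $\Omega\subset B(0,r)$ and consider the bounded Lipschitz domain
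\[
V:=\{x+yi:\ |x|<r,\ \phi(x)<y<3r\}.
\]
The axially symmetric set $\Omega':=\{\zeta^L:\zeta\in V,\ L\in\Sph\}$ contains $\Omega$. For $\zeta=x+yi\in V$ and $t\in\R$ we have $\phi(t)\le y+|t-x|\le2|t-\bar\zeta|$, whence $u(\zeta)\le\log4y$. By the maximum principle,
\[
\int_{\partial V}\log(4\im\xi)\,d\omega_V(\xi)\ge u(\zeta)>-\infty,
\]
where $\zeta$ is the pole. Choose $z\in\C^+$ and distinct $I,J,K$ with $z^I,z^J,z^K\in\Omega$. Proposition \ref{pr-lip} and Theorem \ref{th-ce} give $f\in\Lip_\infty(\HH)$, slice regular on $\Omega'$, with $Rf(z)\neq0$. So (i) fails.
\end{proof}

\section{Final remarks}\label{sc-fr}

On general sets the criterion does depend on $s$. Let $0<\alpha\le1$, and let $F\subset[1,2]$ be a Cantor set of dimension $\alpha$ carrying a probability measure $\nu$ with $\nu([t,t+r])\le Cr^\alpha$. Take $U_L=\{x+yi\in\C^+:y\notin F\}$ for all $L$. The defect function $\nu([0,y])$ shows that $h_s(3i)>0$ for $s\le\alpha$. For $s>\alpha$ all constants are admissible, so $h_s\equiv0$.

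The exponent $s-1$ in \eqref{eq-main} is optimal for $s>1$. Let $\beta\ge0$ be a nonzero smooth $2$-periodic function vanishing on $[1,2]$, and let each $U_L$ be the union of the strips $2n+1<y/\epsilon<2n+2$, $n\ge0$. Then $\delta\le\epsilon$, and so $h_s\le\epsilon$. Put $f(x+yI):=\epsilon^{s-1}\int_0^y\beta(t/\epsilon)\,dt$ for $y\ge0$, and $f:=0$ elsewhere. As $\epsilon\to0$ the seminorms stay bounded, while $|Rf|$ is comparable to $\epsilon^{s-1}$ for $1<y<2$. We do not claim that the exponent for $s\le1$ is optimal.

Two questions are not settled here. The first is the corresponding criterion for functions that are merely continuous up to the boundary. The second concerns a general non-symmetric set. There the height says exactly what three half-slices imply, but further slices may force \eqref{eq-rf} at further points, as in the hinged domains of \cite{GhS}. An exact criterion that uses all slices at once would have to combine the two mechanisms.

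\end{document}
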